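\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{A degree-free bound for the mean number of periodic orbits of Abel equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lins Neto showed that, for $d\ge3$, the number of isolated periodic orbits of $\dot x=\sum_{j\le d}A_j(t)x^j$ cannot be bounded in terms of $d$ alone. We prove that such a bound does hold on average. If the $A_j$ are trigonometric or algebraic polynomials of degree $n$ with independent Gaussian coefficients, then the expected number of periodic orbits is at most a constant that depends on $d$ but not on $n$. Orbits of every size are counted, and the equation is not assumed to be close to a center. Moreover, with probability one the number of periodic orbits is eventually constant as $n$ grows, and the limit law is the same in the two cases. In the opposite direction, we give explicit Abel equations with only three harmonics and arbitrarily many hyperbolic periodic orbits.
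\end{abstract}

\section{Introduction and main results}

Fix integers $0\le m<d$ with $d\ge2$, and consider the equation
\begin{equation}\label{pugh}
\dot x=\sum_{j=m}^d A_j(t)x^j,\qquad t\in[0,1],\quad x\in\R,
\end{equation}
with continuous coefficients. The main example, $m=2$ and $d=3$, is the Abel equation
\begin{equation}\label{abel}
\dot x=A(t)x^3+B(t)x^2 .
\end{equation}
By a \emph{periodic orbit} we mean a solution on $[0,1]$ with $x(0)=x(1)$. It is \emph{hyperbolic} if the Poincar\'e map $x(0)\mapsto x(1)$ has derivative different from $1$ at it. When $m\ge1$ the solution $x=0$ is never counted.

The problem of bounding the number of periodic orbits of \eqref{pugh} goes back to Pugh, and it is a model for the second part of Hilbert's sixteenth problem. Lins Neto \cite{LN} proved that there is no bound in terms of $d$, even for \eqref{abel}. He and Ilyashenko \cite{Il} then asked for bounds in terms of the degree $n$ of the coefficients.

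Small bounds are known under sign conditions or in low degree. \'Alvarez, Gasull and Giacomini \cite{AGG}, extending \cite{GL}, proved that \eqref{abel} has at most one periodic orbit if some combination $aA+bB\not\equiv0$ keeps its sign. They applied this to trigonometric coefficients of degree one and to trinomials. The maximum in these two families is two, by Yu, Huang and Liu \cite{YHL} and by Huang, Tian and Zhao \cite{HTZ}. For large $n$ the maximum grows at least linearly \cite{HTV}. The estimate in \cite{Il} assumes $A_d=1$ and is doubly exponential in the size of the coefficients. The recent preprint \cite{OAI} on planar vector fields implies that the maximum is finite for each trigonometric degree, but it gives no formula.

We do not obtain an explicit bound valid for every equation of degree $n$. Instead we determine the order of magnitude for a typical equation, and the answer is that it does not grow with $n$ at all. Let $\xi_{jk}$, for $m\le j\le d$ and $k\ge0$, be independent standard Gaussian variables. In the \emph{trigonometric case} we take
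\[
A_j(t)=\xi_{j0}+\sqrt2\sum_{k=1}^n\big(\xi_{j,2k-1}\cos 2\pi kt+\xi_{j,2k}\sin 2\pi kt\big).
\]
In the \emph{polynomial case} we take
\[
A_j(t)=\frac{2\sqrt2}{\pi}\sum_{k=0}^n\xi_{jk}\,U_k(1-2t),
\]
where the $U_k$ are the Chebyshev polynomials of the second kind. Let $N_n$ be the number of periodic orbits of the resulting equation \eqref{pugh}.

\begin{bigtheo}\label{A}
For each $d\ge2$ there is a constant $C_d$ such that, in both cases and for all $m<d$,
\[
\E N_n\le C_d\qquad\text{for every }n\ge0.
\]
In particular, an Abel equation \eqref{abel} of any degree has $k$ or more periodic orbits with probability at most $C_3/k$.
\end{bigtheo}

We have not tried to evaluate $C_d$. The next result describes what happens when the degree is raised by adding new terms and keeping the old ones.

\begin{bigtheo}\label{B}
There is a finite random variable $N_\infty$ with the following properties.
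\begin{enumerate}[(a)]
\item With probability one, for all sufficiently large $n$ we have $N_n=N_\infty$ and all these periodic orbits are hyperbolic.
\item $N_\infty$ is the number of periodic orbits of the Stratonovich equation
\begin{equation}\label{sde}
dx=\sum_{j=m}^d x^j\circ dW_j,
\end{equation}
where the $W_j$ are independent Brownian motions. Hence its law is the same in the trigonometric and polynomial cases.
\item If $m\le2$ and $d\ge3$, then $N_\infty\ge k$ with positive probability for every $k$.
\end{enumerate}
\end{bigtheo}

Part (c) uses the following examples. They also show that the bound two, valid for degree one and for trinomials, has no analogue for trigonometric trinomials.

\begin{bigtheo}\label{C}
For each $k\ge1$ and all sufficiently small $\delta\ne0$, the equation
\[
\dot x=\delta\cos(4k\pi t)\,x^3+(\sin4\pi t-2\sin2\pi t)\,x^2
\]
has at least $k$ hyperbolic periodic orbits.
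\end{bigtheo}

The closest earlier results on random equations are those of Brudnyi \cite{Br}, Lundberg \cite{Lu1}, and Krishnapur, Lundberg and Nguyen \cite{KLN}. Their upper bounds and limit laws concern small random perturbations of a planar center. In that setting \cite{Lu1} proves almost sure convergence of the number of limit cycles in a disc. In our setting the coefficients have size about $\sqrt n$, many solutions blow up, and the count extends up to the boundary of the domain of the Poincar\'e map.

The proofs treat one coefficient as a rotation parameter, in the sense of Duff \cite{Du}. The periodic orbits for all values of this parameter are disjoint, and we bound the integral of their number by a weighted area of the region that they fill. Rough path estimates make the weight independent of the size of the $A_j$, at the price of a non-integrable singularity at $x=\infty$. The main point is that the region is very thin there: a periodic orbit can come close to infinity only near a local extremum of a primitive of $A_d$.

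Section \ref{pre} contains these estimates, Section \ref{low} proves Theorem \ref{C}, and Section \ref{main} proves Theorems \ref{A} and \ref{B}. In Section \ref{pert} we extend Theorem \ref{A} to random perturbations of an arbitrary equation.

\section{Preliminary results}\label{pre}

In the polynomial case, the change of time $t=(1-\cos\pi s)/2$ turns $\frac{2\sqrt2}{\pi}U_k(1-2t)\,dt$ into $\sqrt2\sin((k+1)\pi s)\,ds$. So in both cases, after relabelling $n$, we may assume that the coefficients are
\begin{equation}\label{ens}
A_j^n=\sum_{k=0}^n\xi_{jk}e_k ,
\end{equation}
where $(e_k)$ is an orthonormal basis of $L^2[0,1]$ with
\[
e_k(0)=e_k(1),\qquad |e_k|\le2,\qquad |e_k'|\le C(k+1),\qquad \Big|\int_0^te_k\Big|\le \frac C{k+1}.
\]
The function $e_0$ is $1$ or $\sqrt2\sin\pi t$. Thus $e_0\ge0$, and $\int_Ie_0\ge|I|^2/2$ for each arc $I$ of $\R/\mathbb Z$. All coefficients and periodic orbits are extended $1$-periodically.

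We write $|S|$ for the outer Lebesgue measure of $S$ and $\osc_I$ for the oscillation on $I$. The letter $C$ denotes constants that depend only on $d$. We fix
\[
\theta=\frac1{d-1},\qquad \beta=1+\frac\theta2,\qquad \eps=\frac{\theta^2}{40},\qquad \alpha=\frac1{2+\eps},\qquad \ell(h)=h^{2+2\eps}.
\]
Note that $\ell(h)^\alpha\le h^{1+\eps/3}$ for $h\le1$.

\subsection{Regular coefficients}

Let $K\ge2$ and $0<\eta\le1$. We say that continuous $1$-periodic functions $A_m,\dots,A_d$, with primitives $X_j$, are \emph{$(K,\eta)$-regular} if the following three conditions hold.
\begin{enumerate}[(R1)]
\item For all $i,j$ and $0\le t-s\le1$,
\[
|X_j(t)-X_j(s)|\le K(t-s)^\alpha,\qquad
\Big|\int_s^t\big(X_i(r)-X_i(s)\big)\,dX_j(r)\Big|\le K^2(t-s)^{2\alpha}.
\]
\item If $h\ge\eta$, $J$ is a compact interval with $|J|\le\min(h,1)$, and $Y=\pm X_d$, then
\[
\big|\{t\in J:\ Y(t)\le\min\nolimits_JY+h\}\big|\le Kh^{2-\eps}.
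\]
\item $|A_j|\le K\eta^{-1-\eps}$ for all $j$.
\end{enumerate}
The estimates below depend on $K$ but not on $\eta$.

\begin{lem}\label{stab}
Let $(A_j)$ be $(K,\eta)$-regular, and let $B_j$ be continuous $1$-periodic functions with $|B_j|\le2K$. Then $(A_j+B_j)$ is $(9K^3,\eta)$-regular, and it satisfies (R1) with constant $3K$.
\end{lem}

\begin{proof}
Condition (R3) is clear. For (R1), expand the iterated integral and integrate by parts the term in which a primitive of $B_i$ is integrated against $dX_j$. For (R2), the primitive of $B_d$ oscillates by at most $2Kh$ on $J$, so it suffices to apply (R2) with $3Kh$ in place of $h$.
\end{proof}

We use the following standard facts, due to Lyons \cite{Ly}, Davie \cite{Da}, and Ledoux, Qian and Zhang \cite{LQZ}; see also \cite{FV}. The $\alpha$-Hölder rough path metric is the one that measures the two quantities in (R1).

\begin{thm}\label{rough}
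Consider $\dot y=\sum_jV_j(y)\dot Z_j$, where the $V_j$ are finitely many smooth vector fields on $\R^q$ with bounded derivatives of all orders, including order zero.
\begin{enumerate}[(a)]
\item If the $C^1$ functions $Z_j$ satisfy (R1) with a constant $K>0$ on an interval $I$, and $K|I|^\alpha\le1$, then each solution oscillates by at most $C'K|I|^\alpha$ on $I$. Here $C'$ depends only on $\alpha$, the dimensions, and the $C^3$ norms of the $V_j$.
\item The flow extends to the closure of the $C^1$ paths in the $\alpha$-Hölder rough path metric. The flow and its derivatives in $y$ depend continuously on the path, uniformly on compact sets. For Brownian motion with its Stratonovich iterated integrals, it is the flow of the Stratonovich equation.
\item Every smooth path belongs to the support of the law of Brownian motion in this metric.
\end{enumerate}
\end{thm}

We apply this to polynomial vector fields by cutting them off outside a compact set. In particular, this gives \eqref{sde} a meaning for all initial conditions at once.

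\subsection{Solutions near infinity}

In this subsection and the next, $(A_j)$ is $(K,\eta)$-regular. We consider the equations
\begin{equation}\label{fam}
\dot x=\sum_{j=m}^d\dot Z_j\,x^j,\qquad \dot Z_j=A_j+a_je_0,\qquad |a_j|\le K.
\end{equation}
The letter $M$ denotes numbers of the form $K^C$. We also put $h_0=K^{-C_0}$, with $C_0$ so large that the finitely many inequalities of the form $CKh^\kappa\le1$ needed below, with $\kappa=\kappa(d)>0$, hold for $h\le2h_0$.

Let $\Omega=\R$ if $m=0$, and $\Omega=(0,\infty)$ if $m\ge1$. We only look at solutions in $\Omega$; the others are handled by the change $x\mapsto-x$. Fix a smooth function $\psi>0$ on $\R$ with $\psi(x)=|x|^{m-d}$ for $|x|\ge1$. Let $u$ be a primitive of $\psi(x)x^{-m}$ on $\Omega$. In this coordinate,
\[
\dot u=\sum_jg_j(x)\dot Z_j,\qquad g_j(x)=\psi(x)x^{j-m}.
\]
Along a solution, let $\Lambda$ be a primitive of $\sum_j(dg_j/du)\dot Z_j$. Then
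\[
\partial u(t)/\partial u(s)=\exp(\Lambda(t)-\Lambda(s)).
\]
Define the \emph{height} $v$ and an auxiliary weight $\mu$ by
\[
v(x)=\min(1,|x|^{1-d}),\qquad \mu(x)=\min(1,|x|^m).
\]
Small height means that $x$ is close to infinity. For $\pm x\ge1$ in $\Omega$ we have $v=(d-1)|u-u(\pm\infty)|$ and
\begin{equation}\label{gj}
g_d=\pm1,\qquad |g_j|=v^{\theta(d-j)},\qquad |dg_j/du|\le Cv^{\theta-1}.
\end{equation}
Hence there is $\sigma\in\{d-1,1-d\}$, depending only on the sign of $x$, such that the function $D(t)=v(x(t))-\sigma X_d(t)$ satisfies
\begin{equation}\label{D}
\dot D=\sigma a_de_0+(d-1)\sum_{j<d}\pm v^{\theta(d-j)}\dot Z_j
\end{equation}
as long as $|x|>1$.

\begin{lem}\label{local}
There is $c=c(d)\in(0,1)$ with the following property. Let $x(s)=x_0\in\Omega$ and $v_0=v(x_0)$. Let $I\ni s$ be an interval with $\omega:=K|I|^\alpha\le cv_0$. Then the solution of \eqref{fam} exists on $I$, and on $I$ each of $v$, $\psi$, $\mu$ stays within a factor $2$ of its value at $x_0$. Moreover,
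\[
\osc_Iu\le C\omega,\qquad \osc_I\Lambda\le C\omega\,v_0^{\theta-1}\mu(x_0).
\]
If $|x_0|\ge2$, then also $\osc_ID\le C\omega\,v_0^\theta+CK|I|$.
\end{lem}

\begin{proof}
Put $x=Rz$, where $R=\max(1,|x_0|)$ if $m=0$ and $R=x_0$ if $m\ge1$. Let $z_0=x_0/R$. Then
\[
\dot z=\sum_jv_0R^{j-1}z^j\,(\dot Z_j/v_0),\qquad v_0R^{j-1}\le1,\qquad |z_0|\le1.
\]
Add coordinates $y$ with $\dot y=\sum_j\phi_j(z)\dot Z_j/v_0$, for the three choices
\[
\phi_j=g_j(Rz),\qquad \phi_j=\frac{(dg_j/du)(Rz)}{v_0^{\theta-1}\mu(x_0)},\qquad \phi_j=\pm\frac{v(Rz)^{\theta(d-j)}}{v_0^\theta}.
\]
The last choice is used only when $|x_0|\ge2$, with the signs of \eqref{D} and with $\phi_d=0$.

On $|z-z_0|\le1/4$ these functions have $C^3$ norm at most $C$. For large $x_0$ this holds because they are powers of $z$ with bounded coefficients. For bounded $x_0$ it holds because $g_j$ is smooth and $dg_j/du$ is $x^m$ times a smooth function.

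Cut the vector fields off outside $|z-z_0|\le1/4$, leaving them unchanged on $|z-z_0|\le1/8$. By Lemma \ref{stab}, the paths $Z_j/v_0$ satisfy (R1) with constant $3K/v_0$. By Theorem \ref{rough}(a), all coordinates oscillate by at most $C\omega/v_0\le Cc$. For small $c$ the cut-off is never reached, and all the assertions follow.
\end{proof}

The next lemma allows the height to become arbitrarily small inside $I$, so it is not covered by the previous one.

\begin{lem}\label{drift}
Let $\eta\le h\le h_0$. Let $x$ be a solution of \eqref{fam} on a compact interval $I$ with $|I|\le\ell(h)$, and suppose that $v\le h$ at some $s\in I$. Then $v\le2h$ on $I$ and $\osc_ID\le h^\beta$.
\end{lem}

\begin{proof}
We use induction on the number of iterations of $h\mapsto h^\beta$ needed to go below $\eta$. Let $I'\subset I$ be a compact interval containing $s$ on which $v\le3h$ and $\osc_{I'}D\le h^\beta$. By continuity, it suffices to show that then $v\le2h$ on $I'$ and $\osc_{I'}D\le h^\beta/2$. The first claim holds because
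\[
v\le h+h^\beta+CKh^{1+\eps/3}\le2h .
\]

Put $k=\max(h^\beta,\eta)$, and let $r\ge k$. Since $v>0$, at any point of $I'$ where $v\le r$ we have $\sigma X_d\le\min_{I'}\sigma X_d+2r$. As $|I'|\le h^\beta\le r$, condition (R2) gives
\begin{equation}\label{thin}
|\{t\in I':v\le r\}|\le4Kr^{2-\eps}.
\end{equation}

Starting at the left end of $I'$, divide it into intervals $I_i=[t_i,t_{i+1}]$ of length $\ell(r_i)$, where $r_i=\max(v(x(t_i)),k)$. The last interval may be shorter. We claim that $v\le2r_i$ on $I_i$ and estimate $D$ there. There are three cases.
\begin{enumerate}[(i)]
\item $v(x(t_i))\ge k$. Lemma \ref{local} applies with $\omega\le Kr_i^{1+\eps/3}$, and gives $v\le2r_i$ and $\osc_{I_i}D\le r_i^{1+\theta}$.
\item $v(x(t_i))<k$ and $h^\beta\ge\eta$. The induction hypothesis gives $v\le2k$ and $\osc_{I_i}D\le h^{\beta^2}$.
\item $v(x(t_i))<k$ and $h^\beta<\eta$, so that $r_i=\eta$. By (R3), $v$ changes by at most $CK\eta^{1+\eps}\le\eta$ on $I_i$. Then \eqref{D} gives $\osc_{I_i}D\le CK\eta^{1+\theta+\eps}\le r_i^{1+\theta}$.
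\end{enumerate}
Let $R$ run through those of the numbers $k,2k,4k,\dots$ that are at most $2h$. The intervals with $R\le r_i<2R$ lie in $\{v\le4R\}$. By \eqref{thin}, there are at most $1+64KR^{-3\eps}\le R^{-4\eps}$ of them. Therefore
\[
\osc_{I'}D\le\sum_RR^{-4\eps}(2R)^{1+\theta}+h^{\beta(\beta-4\eps)}
\le Ch^{1+\theta-4\eps}+h^{\beta(\beta-4\eps)}.
\]
Since $4\eps<\theta/2$, both exponents exceed $\beta$, and the right side is at most $h^\beta/2$.
\end{proof}

Let $E(h)$ be the set of $t\in\R/\mathbb Z$ at which some periodic orbit in $\Omega$, of some equation \eqref{fam}, has height at most $h$.

\begin{lem}\label{occ}
We have $|E(h)|\le Mh^{2-\theta/2}$ for all $h\ge\eta$.
\end{lem}

\begin{proof}
Take $M=h_0^{-2\beta}$, so that the bound is trivial for $h\ge h_0^\beta$. Let $\eta\le h<h_0^\beta$ and $r=h^{1/\beta}$. It suffices to deduce the bound for $h$ from the bound for $2r$.

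Divide the circle into arcs of length between $\ell(r)/2$ and $\ell(r)$. Suppose that an arc $J$ contains a point $t\in E(h)$. Lemma \ref{drift}, with $r$ in place of $h$, shows that $J\subset E(2r)$. It also shows that
\[
\sigma X_d(t)\le\min\nolimits_J\sigma X_d+2h
\]
for one of the two values of $\sigma$. By (R2), $|E(h)\cap J|\le8Kh^{2-\eps}$. There are at most $2|E(2r)|/\ell(r)$ such arcs. Hence
\[
|E(h)|\le64KM\,h^{2-\eps}r^{-\theta/2-2\eps}
=Mh^{2-\theta/2}\cdot64K\,r^{\theta^2/4-(2+\beta)\eps}.
\]
The last exponent is at least $\theta^2/8$, so the last factor is at most $1$.
\end{proof}

\subsection{The integral of the number of periodic orbits}

For $k\in\{m,d\}$, consider \eqref{fam} with $a_k=\lambda$ and all other $a_j=0$. When $k=m$, let $\mathcal N_m(\lambda)$ be the number of periodic orbits in $\Omega$ that meet $[-1,1]$. When $k=d$, let $\mathcal N_d(\lambda)$ be the number of periodic orbits contained in $(1,\infty)$.

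\begin{prop}\label{crofton}
If $(A_j)$ is $(K,\eta)$-regular, then $\int_{-K}^K\mathcal N_k(\lambda)\,d\lambda\le K^C$ for $k=m$ and $k=d$.
\end{prop}

\begin{proof}
Put $\Omega_m=\Omega$ and $\Omega_d=(1,\infty)$, so that $g_k>0$ on $\Omega_k$. Consider all periodic orbits contained in $\Omega_k$, for all $|\lambda|<K$.

\emph{The orbits are disjoint.} Let $u$ and $\tilde u$ be two of them, with parameters $\lambda<\tilde\lambda$. Their difference $w=\tilde u-u$ satisfies
\[
\dot w=p(t)w+(\tilde\lambda-\lambda)e_0g_k(\tilde x)
\]
for a continuous function $p$. So $w\exp(-\int p)$ is strictly increasing, and $w$ has at most one zero on $\R$. Being periodic, it has none. Distinct orbits with the same parameter are disjoint as well.

The derivative of the Poincar\'e map with respect to $\lambda$ is positive. By the implicit function theorem, the initial values $u_0$ of our orbits form an open set $U$, and $\lambda$ is a $C^1$ function of $u_0\in U$. From now on let $w(t)$ be the derivative of $u(t)$ with respect to $u_0$ along this family. It is periodic, it is non-negative because the orbits are disjoint, and
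\begin{equation}\label{var}
\dot w=\dot\Lambda w+\lambda'(u_0)\,e_0g_k .
\end{equation}

\emph{A bound for $\lambda'$.} Put $\rho=\mu\,v^{\theta-1}\max(v,\eta)^{-1-\eps}$, and fix an orbit. The maximal dyadic intervals $I\subset[0,1]$ with $K|I|^\alpha\le c\max_Iv$ form a finite partition of $[0,1]$. By maximality, each of them has length at least $\frac12(c\max_Iv/K)^{2+\eps}$.

Define $\tilde\Lambda$ on each $I$ as follows. If $\max_Iv\ge\eta$, let it be the affine function that agrees with $\Lambda$ at the ends of $I$. Otherwise let $\tilde\Lambda=\Lambda$. We use Lemma \ref{local} in the first case, and \eqref{gj} with (R3) in the second, to get
\[
|\tilde\Lambda-\Lambda|\le C,\qquad |d\tilde\Lambda/dt|\le M\rho .
\]
By \eqref{var}, the function $\tilde w=w\exp(\tilde\Lambda-\Lambda)$ satisfies $\tilde w(0)=\tilde w(1)$ and
\[
\frac{d\tilde w}{dt}=\frac{d\tilde\Lambda}{dt}\,\tilde w+\lambda'e_0g_k\exp(\tilde\Lambda-\Lambda).
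\]
Integration over $[0,1]$ gives
\[
|\lambda'|\int_0^1e_0g_k\,dt\le M\int_0^1\rho\,w\,dt .
\]
For the orbits counted by $\mathcal N_k$, the integral on the left is at least $1/M$. If $k=d$, this holds because $g_d=1$. If $k=m$, the orbit has height $1$ at some time, and Lemma \ref{local} gives $g_m=\psi\ge1/C$ on an interval of length $1/M$.

\emph{Integration over the orbits.} The integral of $\mathcal N_k$ equals the integral of $|\lambda'|$ over the initial values of the orbits counted. For each $t$, the map $u_0\mapsto u(t)$ is injective and has derivative $w(t)$. Hence
\[
\int_{-K}^K\mathcal N_k\,d\lambda\le M\int_0^1\!\int_U\rho\,w\,du_0\,dt=M\iint_{\mathcal V}\rho\,du\,dt,
\]
where $\mathcal V$ is the union of the graphs of the orbits. On $|x|\le1$ we have $\rho\,du=\psi\,dx$, so this part of the last integral is at most $C$. On $|x|>1$ we have $|du|=\theta\,|dv|$. By Lemma \ref{occ}, this part is at most
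\[
2\int_0^1\frac{v^{\theta-1}\,|E(\max(v,\eta))|}{\max(v,\eta)^{1+\eps}}\,dv
\le M\int_0^1v^{\theta-1}\,dv\le M .\qedhere
\]
\end{proof}

\subsection{Random coefficients are regular}

The series $W_j(t)=\sum_k\xi_{jk}\int_0^te_k$ define independent Brownian motions. Let $X_j^n(t)=\int_0^tA_j^n$ be their partial sums, and put $\eta_n=(n+1)^{-1/2}$.

\begin{prop}\label{random}
There is a random variable $K\ge2$, with all moments finite, such that $(A_j^n)$ is $(K,\eta_n)$-regular for every $n$. Moreover, $X^n\to W$ almost surely in the $\alpha$-Hölder rough path metric.
\end{prop}

\begin{proof}
An interval containing an integer can be split there, so it is enough to work inside $[0,1]$. The letter $G$ denotes random variables, at least $1$, with all moments finite.

\emph{Condition (R1) and convergence.} We follow the martingale argument of Friz and Victoir \cite{FV}. Fix $\alpha'\in(\alpha,1/2)$. The increments and Stratonovich iterated integrals of $W$ satisfy (R1) with exponent $\alpha'$ and a constant $G$.

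Let $\mathcal F_n$ be generated by the $\xi_{jk}$ with $k\le n$. The increments of $X^n$, and its iterated integrals with $i\ne j$, are the conditional expectations of those of $W$ given $\mathcal F_n$. For the iterated integrals this follows from the independence of $W_i$ and $W_j$. The iterated integrals with $i=j$ are half the squares of the increments. So every $X^n$ satisfies (R1) with exponent $\alpha'$ and constant $\sup_n\E[G^2|\mathcal F_n]^{1/2}$, which has all moments by Doob's inequality. Martingale convergence at rational times, together with this uniform bound, gives convergence for the smaller exponent $\alpha$.

\emph{Condition (R3).} The Gaussian variables $A_j^n(t)$ and $(W_j-X_j^n)(t)$ have variances at most $C\eta_n^{-2}$ and $C\eta_n^2$. Consider them on a grid of mesh $(n+1)^{-3}$. Between grid points, use the bound on $e_k'$ for the first and the Hölder bounds just obtained for the second. Their suprema then have $L^p$ norms at most $C_p\eta_n^{-1-6/p}$ and $C_p\eta_n^{1-6/p}$. Taking $p$ large and summing over $n$, we get for all $n$
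\begin{equation}\label{sup}
\sup|A_j^n|\le G\eta_n^{-1-\eps},\qquad \sup|W_j-X_j^n|\le G\eta_n^{1-\eps/4}.
\end{equation}

\emph{Condition (R2).} Let $Y$ be a Brownian motion. We claim that, for all $h>0$ and all compact intervals $J\subset[0,1]$, the set $S=\{t\in J:Y(t)\le\min_JY+h\}$ satisfies
\begin{equation}\label{bm}
|S|\le Gh^{2-\eps/2}.
\end{equation}
Let $h=2^{-i}$. For $s\in h^3\mathbb Z\cap[0,1]$, let $T_s$ be the time that $Y$ spends below $Y(s)+3h$ after $s$ and before reaching $Y(s)-3h$. From any point of this strip, $Y$ reaches the lower level within time $h^2$ with probability bounded below. By the strong Markov property, $T_s/h^2$ has an exponential tail, uniformly in $h$ and $s$.

Call $h$ \emph{bad} if some $T_s$ exceeds $h^{2-\eps/2}$, or if $Y$ oscillates by more than $h$ on some subinterval of $[0,1]$ of length $h^3$. This has probability at most $Ch^{-3}\exp(-h^{-\eps/2}/C)$. So, if $h_*$ is the smallest bad value, or $1$ if there is none, then $1/h_*$ has all moments.

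Suppose that $h$ is not bad. Let $t_0=\min S$, and let $s$ be the first grid point with $s\ge t_0$. Then $Y\ge Y(s)-2h$ on $J$ and $Y\le Y(s)+2h$ on $S$. Hence $|S|\le h^3+T_s\le2h^{2-\eps/2}$. Rounding a general $h$ up to a power of $2$ gives \eqref{bm} with $G=8h_*^{-2}$.

Finally, let $\eta_n\le h\le1$. By \eqref{sup}, the set in (R2) for $\pm X_d^n$ is contained in the corresponding set for $\pm W_d$ with $3Gh^{1-\eps/4}$ in place of $h$. Now \eqref{bm} gives (R2), since $(1-\eps/4)(2-\eps/2)\ge2-\eps$. For $h>1$ there is nothing to prove.
\end{proof}

\section{Lower bounds}\label{low}

We perturb a center as in \cite{LN}. The first-order term is evaluated with the Poisson kernel, a device used for planar systems in \cite{GPT} and \cite{Lu2}.

\begin{proof}[Proof of Theorem \ref{C}]
The function $Q(t)=-(1-\cos2\pi t)^2/(2\pi)$ is a primitive of $\sin4\pi t-2\sin2\pi t$. In the variable $z=1/x+Q(t)$, the equation is
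\[
\dot z=-\delta\,\frac{\cos(4k\pi t)}{z-Q(t)}.
\]
For $z(0)=s^2/(2\pi)$ with $s>0$, we get $z(1)-z(0)=-2\pi\delta\,\mathcal M(s)+O(\delta^2)$, in $C^1$ on compact sets, where
\[
\mathcal M(s)=\int_0^1\frac{\cos4k\pi t}{s^2+(1-\cos2\pi t)^2}\,dt
=-\frac1s\operatorname{Im}\int_0^1\frac{\cos4k\pi t}{1+is-\cos2\pi t}\,dt .
\]
Write $1+is=\cosh\zeta$ with $\zeta=p+iq$, $p>0$ and $0<q<\pi/2$. The last integral equals $\exp(-2k\zeta)/\sinh\zeta$. The number $\sinh\zeta$ lies in the first quadrant, and its square is $is(2+is)$. Hence
\[
\mathcal M(s)=\frac{\exp(-2kp)}{s\,|\sinh\zeta|}\,\sin\varphi(s),\qquad
\varphi(s)=2kq+\frac\pi4+\frac12\arctan\frac s2 .
\]
We have $dq/ds=\operatorname{Re}(1/\sinh\zeta)>0$, and $q$ runs from $0$ to $\pi/2$. So $\varphi'>0$, and $\varphi$ runs from $\pi/4$ to $k\pi+\pi/2$. Thus $\mathcal M$ has exactly $k$ positive zeros, all simple. For small $\delta\neq0$, each of them gives a hyperbolic periodic orbit.
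\end{proof}

\section{Proofs of the main results}\label{main}

\begin{proof}[Proof of Theorem \ref{A}]
Fix $n$ and $k\in\{m,d\}$. Let $(A_j^*)$ be obtained from \eqref{ens} by replacing $\xi_{k0}$ with $0$. Let $K^*\ge2$ be the least integer for which $(A_j^*)$ is $(K^*,\eta_n)$-regular. By Proposition \ref{random} and Lemma \ref{stab},
\[
K^*\le10(K+|\xi_{k0}|)^3 .
\]
So the moments of $K^*$ are bounded independently of $n$.

Condition on $(A_j^*)$, which is independent of $\xi_{k0}$. For each integer $l\ge1$, apply Proposition \ref{crofton} with $K^*+l$ in place of $K$ to the range $l-1\le|\xi_{k0}|<l$. This gives
\[
\E\,\mathcal N_k(\xi_{k0})\le\sum_{l\ge1}\exp\big(-(l-1)^2/2\big)\,\E(K^*+l)^C\le C .
\]
Every periodic orbit is counted by $\mathcal N_m$ or $\mathcal N_d$, possibly after the change $x\mapsto-x$. This change preserves the law of the equation. Hence $\E N_n\le C$.
\end{proof}

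\begin{proof}[Proof of Theorem \ref{B}]
Fix a realization for which the conclusions of Proposition \ref{random} hold, and replace $\xi_{m0}$ by $\xi_{m0}+\lambda$. We prove (a) and (b) for almost every $\lambda\in\R$. This suffices by Fubini's theorem, since a translate of a Gaussian law is equivalent to it.

As $K$ may be enlarged, we may assume $|\lambda|<K$. The equations are then of the form \eqref{fam}. Regard $\lambda$ as an extra coordinate and $\int e_0$ as an extra path. By Theorem \ref{rough}(b), the flows converge, with their derivatives in $(x,\lambda)$, to the flow of the limit equation wherever the latter is defined.

\medskip\noindent
\emph{Step 1: no orbits escape to infinity.} Call $\lambda$ \emph{escaping} if, along a sequence $n\to\infty$, there are periodic orbits $x_n$ with $\max x_n\to+\infty$. We claim that at most one $\lambda\in(-K,K)$ is escaping.

Let $\lambda$ be escaping and $u_n=u(x_n)$. Let $\eta_n\le h\le h_0$, and let $I$ be an interval of length at most $\ell(h)$. Then $\osc_Iu_n\le Ch$. This follows from Lemma \ref{drift} if the height is at most $h$ somewhere on $I$, and from Lemma \ref{local} otherwise.

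Hence a subsequence of $u_n$ converges uniformly to a continuous periodic function $u$, whose maximum is the finite number $u(+\infty)$. We give height $0$ to the points $x=\pm\infty$; the height is then a Lipschitz function of $u$. Using also Lemma \ref{occ}, we find that for all $h\le h_0$
\begin{equation}\label{lim}
\osc_Iu\le Ch\quad\text{if }|I|\le\ell(h),\qquad |\{t\in\R/\mathbb Z:v\le h\}|\le Mh^{2-\theta/2}.
\end{equation}
On intervals where $v>0$, the function $u$ solves the limit equation.

Suppose that $\tilde\lambda>\lambda$ is also escaping, with limit $\tilde u$ and height $\tilde v$. The difference $w=\tilde u-u$ is non-positive where $u$ is maximal and non-negative where $\tilde u$ is maximal. So $w(t_0)=0$ for some $t_0$.

Put $p=\min(v,\tilde v,h_0)$, and fix $\delta\in(0,h_0)$. Divide $[t_0,t_0+1]$ into intervals $I_i=[t_i,t_{i+1}]$ of length $\ell(r_i)$, where $r_i=\max(p(t_i),\delta)$. The last interval may be shorter. By \eqref{lim}, $p\le Cr_i$ on $I_i$, and therefore
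\begin{equation}\label{count}
\#\{i:R\le r_i<2R\}\le MR^{-\theta/2-2\eps}\qquad(R\le h_0).
\end{equation}
On the intervals with $r_i=\delta$, \eqref{lim} and \eqref{count} show that the changes of $w$ add up, in absolute value, to at most $M\delta^{1-\theta/2-2\eps}$.

Now let $r_i>\delta$. All points between $u(t_i)$ and $\tilde u(t_i)$ have height at least $r_i$. Let $\Phi$ be the flow from $t_i$ to $t_{i+1}$ in the coordinate $u$. For finite $n$,
\[
\partial_u\Phi=\exp\big(\Lambda(t_{i+1})-\Lambda(t_i)\big),\qquad
\partial_\lambda\Phi=\int_{I_i}\exp\big(\Lambda(t_{i+1})-\Lambda(t)\big)e_0\psi\,dt .
\]
So Lemma \ref{local} gives, at all those points and for all $|\lambda|<K$,
\begin{equation}\label{der}
|\log\partial_u\Phi|\le r_i^\theta,\qquad
\partial_\lambda\Phi\ge\frac16\,\psi(x(t_i))\int_{I_i}e_0 ,
\end{equation}
where $x(t_i)$ is the starting point. These bounds pass to the limit flow. By the mean value theorem,
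\[
w(t_{i+1})=\exp(\kappa_i)\,w(t_i)+b_i,\qquad |\kappa_i|\le r_i^\theta,\qquad b_i\ge0 .
\]
Since $\theta>\theta/2+2\eps$, \eqref{count} gives $\sum|\kappa_i|\le M$.

By \eqref{lim}, there is an interval $J\subset[t_0,t_0+1]$ on which $p\ge p_0>0$. The intervals $I_i$ that meet $J$ have $r_i\ge p_0/C$. So for small $\delta$, \eqref{der} gives $\sum b_i\ge b$, where $b>0$ does not depend on $\delta$. Altogether,
\[
0=w(t_0+1)\ge\exp(-M)\,b-\exp(M)\,M\delta^{1-\theta/2-2\eps}.
\]
This is false for small $\delta$, and the claim is proved. The same argument applies at $-\infty$, after the change $x\mapsto-x$.

\medskip\noindent
\emph{Step 2: hyperbolicity.} Let $\Pi_n$ and $\Pi_\infty$ be the Poincar\'e maps. Divide a solution of the limit equation in $\Omega$ into finitely many short pieces and apply \eqref{der} to each. This shows that $\partial_\lambda\Pi_\infty>0$. So the set where $\Pi_\infty(x,\lambda)=x$ is locally the graph of a smooth function $\lambda(x)$, whose critical points are the non-hyperbolic orbits. By Sard's theorem, and by symmetry for $x<0$, all periodic orbits of the limit equation are hyperbolic for almost every $\lambda$.

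\medskip\noindent
\emph{Step 3: counting.} Fix $\lambda$ outside the exceptional sets of Steps 1 and 2, and such that $W_m(1)+\lambda\int_0^1e_0\ne0$. By Step 1, there is $R$ such that $|x|\le R$ on all periodic orbits, for all large $n$.

For $n\le\infty$, the function $F_n(x)=(\Pi_n(x)-x)/x^m$ is smooth, also at $x=0$. We have $F_n\to F_\infty$ in $C^1$ on compact subsets of the domain of $\Pi_\infty$. If $m\ge2$, then $F_n(0)=\int_0^1(A_m^n+\lambda e_0)$. If $m=1$, then $F_n(0)$ is the exponential of this integral minus $1$. So $F_\infty(0)\ne0$ when $m\ge1$.

Thus the zeros of $F_\infty$ are exactly the initial values of the periodic orbits that we count, and they are simple. Each of them is a limit of zeros of $F_n$, so its orbit satisfies $|x|\le R$.

Let $\mathcal C$ be the compact set of initial values of solutions of the limit equation with $|x|\le R+1$ on $[0,1]$. The zeros of $F_\infty$ lie in the interior of $\mathcal C$, so there are finitely many. For large $n$, all zeros of $F_n$ lie in $\mathcal C$ too, because the cut-off flows converge uniformly. By $C^1$ convergence on $\mathcal C$, they are simple and as many as those of $F_\infty$. This proves (a) and (b).

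\medskip\noindent
\emph{Step 4: proof of (c).} Regard the equation of Theorem \ref{C} as an equation \eqref{pugh} whose other coefficients vanish. By Theorem \ref{rough}(b), its $k$ hyperbolic periodic orbits persist in a neighborhood in the rough path metric. By Theorem \ref{rough}(c), this neighborhood has positive probability.
\end{proof}

\begin{rem}
The criterion of \cite{AGG} plays no role for large $n$. Suppose that it applied to \eqref{abel} for infinitely many $n$. Passing to the limit, some non-trivial combination $aW_3+bW_2$ would be monotone. With probability one this is impossible, since all such combinations have positive quadratic variation.
\end{rem}

\section{Perturbations of a given equation}\label{pert}

Proposition \ref{crofton} is deterministic, so the noise need not be centered at the zero equation. This gives a version of Theorem \ref{A} near an arbitrary equation, however many periodic orbits it has.

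\begin{thm}
Let $L\ge2$ and $0<\tau\le1$. Let $B_m,\dots,B_d$ be continuous $1$-periodic functions with $|B_j|\le L$, and let the $A_j$ be the random trigonometric polynomials of degree $n$ defined in the introduction. Then the expected number of periodic orbits of
\[
\dot x=\sum_{j=m}^d\big(B_j(t)+\tau A_j(t)\big)x^j
\]
is at most $(L/\tau)^C$, where $C$ depends only on $d$.
\end{thm}

\begin{proof}
Use the notation of the proof of Theorem \ref{A}. The coefficients $\tau A_j^*$ are $(K^*/\tau^2,\eta_n)$-regular. By Lemma \ref{stab}, the coefficients $B_j+\tau A_j^*$ are $(K',\eta_n)$-regular with $K'=9(LK^*/\tau^2)^3$. The parameter $\lambda=\tau\xi_{k0}$ has density at most $\tau^{-1}\exp(-\lambda^2/2)$. So Proposition \ref{crofton} gives
\[
\E\,\mathcal N_k\le\tau^{-1}\sum_{l\ge1}\exp\big(-(l-1)^2/2\big)\,\E(K'+l)^C\le(L/\tau)^{C'},
\]
with $C'$ depending only on $d$. The equation obtained by the change $x\mapsto-x$ satisfies the same hypotheses, and the result follows.
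\end{proof}

\end{document}
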